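# Optimal training for probe-based quantum thermometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a probe thermometer trained at $N$ known temperatures and determine how large $N$ must be. We give an algorithm whose error falls exponentially with $N$ for any probe, interaction and readout. It needs only an upper bound $C$ on the heat capacity of the system, and it provides finite-sample confidence sets. With $\nu$ measurements it attains the Cramér–Rao bound using $O(\ln\nu)$ training temperatures, whereas the error measure of nearest-neighbor thermometry requires at least of order $\sqrt\nu$. We prove that no method improves on our leading constant. For large systems the optimal $N$ grows as $\sqrt C$, and ignorance of the Hamiltonian costs as much as doubling $C$. We apply the method to an impurity in a Bose gas and to the Rabi model with unknown coupling.

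***Introduction—*** A quantum probe becomes a thermometer only once its response to temperature is known. For a strongly coupled probe this response rarely has a closed form. It has to be learned from simulations or calibration runs, and each training temperature is costly.

Luiz *et al.* [1] proposed learning it with the $k$-nearest-neighbor (KNN) algorithm. Their estimator is model independent and consistent. Their numerics show that it approaches the precision limit when the training grid is fine, and that it tolerates an unknown coupling. They attribute this success to the smooth dependence of probe data on temperature. Neural-network estimators also need fine grids [2], and the role of the training size has recently been studied numerically for extreme-learning sensors [3].

Rigorous guarantees exist for certain unitary encodings, where the response is a trigonometric polynomial fixed by finitely many training points [4]. Thermal encoding is not of that type. Training can also be avoided through fluctuation relations, but this requires time-dependent, state-selective control of the coupling [5].

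In this letter we keep the setting of Ref. [1], replace its algorithm, and prove that the replacement is optimal. On a range $[T_{\min},T_{\max}]$, the number of training temperatures needed to reach the Cramér–Rao bound with $\nu$ measurements is

$$
N_*=\big(1+o(1)\big)\,\frac{\mu(T_{\min}/T_{\max})}{\pi^2}\,\ln\nu ,\qquad 
\mu(s)=\frac{\pi}{2}\frac{K(\sqrt{1-s^2})}{K(s)} .
\tag{1}
$$

Here $K$ is the complete elliptic integral. The function $\mu(s)$ is smaller than $\ln(4/s)$ and approaches it for wide ranges [6].

The elliptic constant is classical in the approximation of functions analytic in a half-plane, including Laplace transforms [6,7]. A thermal response, however, is a *ratio* of Laplace transforms. It has poles at complex zeros of the partition function, which may be unknown and close to the real axis. We show that these poles slow down every linear regression method, but not a suitable nonlinear one.

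***Probe-based thermometry—*** We set $\hbar=k_B=1$, $\beta=1/T$, $u=\ln\beta$ and $\ell=\ln(T_{\max}/T_{\min})$. A system in the Gibbs state $\rho_S$ interacts with a probe, which is then measured. A *feature* is the probability of one outcome, $p=\mathrm{tr}(\Pi\rho_S)$. The operator $0\le\Pi\le1$ contains the probe state, interaction, controls and readout noise, and does not depend on $T$. Thus

$$
p(\beta)=\frac{Z_O(\beta)}{Z(\beta)},\qquad Z_O(\beta)=\int O(E)\,e^{-\beta E}g(dE),\qquad Z=Z_1 ,
$$

where $g$ is the density of states and $O(E)\in[0,1]$ is the diagonal of $\Pi$. A *model* is any such pair $(g,O)$, with $g$ discrete or continuous. We assume only that $Z$ is finite and that, for a known $C\ge1$, the heat capacity obeys

$$
\beta^2\partial_\beta^2\ln Z\le C\qquad\text{for all }\beta>0 .
\tag{2}
$$

The function $O$ is always unknown. We put $\kappa=1$ if $g$ is known and $\kappa=2$ if it is not.

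The training set consists of $N$ values $y_j\in[0,1]$ with $|y_j-p(\beta_j)|\le\eta\le1$. The tolerance $\eta$ covers simulation error or calibration noise.

KNN assigns probabilities $\pi_j$ to the training temperatures $T_j$. Its error measure, Eq. (3) of Ref. [1], is the variance plus the squared bias of this distribution, which equals $\sum_j\pi_j(T_j-T)^2$. For some $T$ in the range this is at least $(T_{\max}-T_{\min})^2/4N^2$. It can therefore be $O(1/\nu)$ throughout the range only if $N\gtrsim\sqrt\nu$.

***The weighted interpolation algorithm—*** To predict $p$ at a target $\beta_0$, we first remove its poles. Let $U_0$ be the mean energy at $\beta_0$, and define

$$
w(\beta)=\frac{Z(\beta)}{Z(\beta_0)}\Big(\frac{\beta}{\beta_0}\Big)^{C}e^{(\beta-\beta_0)(U_0-C/\beta_0)},\qquad f=wp .
$$

**Lemma.** *For $\beta>0$ we have $0<w\le1=w(\beta_0)$. Both $w$ and $f$ are analytic for $\mathrm{Re}\,\beta>0$. For $|\arg\beta|\le\theta<\pi/2$ their moduli are at most $M=(\cos\theta)^{-C}$.*

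*Proof.* The function $\ln w$ and its derivative vanish at $\beta_0$, and it is concave by (2). Hence $w\le1$. The function $f$ is $w$ with $Z(\beta)$ replaced by $Z_O(\beta)$, so both are analytic. Since $|Z(\beta)|$ and $|Z_O(\beta)|$ are at most $Z(\mathrm{Re}\,\beta)$, both moduli are at most $w(\mathrm{Re}\,\beta)\,(|\beta|/\mathrm{Re}\,\beta)^C\le M$. ∎

Next we choose the training temperatures, using a conformal substitution known from quadrature [8,9]. Fix $\theta\in(0,\pi/2)$ and let $s=e^{-\pi\ell/2\theta}$. With elliptic modulus $\sqrt{1-s^2}$ and $K=K(\sqrt{1-s^2})$, set

$$
\beta(\varphi)=T_{\min}^{-1}\,\big[\mathrm{dn}(K\varphi/\pi)\big]^{2\theta/\pi}.
$$

This function is even and $2\pi$-periodic, and it maps $[0,\pi]$ onto the range. The function $\mathrm{dn}\,z$ is analytic with positive real part for $|\mathrm{Im}\,z|<K(s)$ [10, Eq. 16.21.4]. Hence $|\arg\beta(\varphi)|<\theta$ for $|\mathrm{Im}\,\varphi|<\alpha$, where

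$$
\alpha=\frac{\pi^2}{2\mu(s)}\ \ge\ \frac{\pi\theta}{\ell+(2\theta/\pi)\ln4}.
\tag{3}
$$

By the Lemma and a contour shift, the Fourier coefficients of $w$ and $f$ in $\varphi$ obey $|w_m|,|f_m|\le Me^{-\alpha|m|}$. Their tails $|m|\ge N$ therefore sum to at most

$$
\tau=2bMe^{-\alpha N},\qquad b=(1-e^{-\alpha})^{-1}.
$$

We train at $\beta_j=\beta(\varphi_j)$, where $\varphi_j=(2j-1)\pi/2N$ for $j=1,\dots,N$. Write $\beta_0=\beta(\varphi_0)$ and

$$
L_j=\frac1N\Big[1+2\sum_{m=1}^{N-1}\cos m\varphi_0\cos m\varphi_j\Big].
$$

These are the Chebyshev interpolation weights. They satisfy $\sum_j|L_j|\le\Lambda=1+\frac2\pi\ln N\le N$ [11]. At the nodes, every $\cos m\varphi$ coincides with zero or with $\pm\cos m'\varphi$ for some $m'<N$. Every even function $F=\sum_m F_me^{im\varphi}$ thus obeys

$$
\Big|F(\varphi_0)-\sum_jL_jF(\varphi_j)\Big|\le2\sum_{|m|\ge N}|F_m| .
\tag{4}
$$

If the spectrum is known, then so is $w$, and we predict

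$$
\hat p(\beta_0)=\sum_jL_j\,w(\beta_j)\,y_j .
\tag{5}
$$

If it is unknown, we fit $w$ and $f$ together. We look for real even trigonometric polynomials $\tilde w,\tilde f$ of degree below $N$ such that, for all $m$ and $j$,

$$
\begin{gathered}
|\tilde w_m|,\,|\tilde f_m|\le Me^{-\alpha|m|},\qquad |\tilde w(\varphi_0)-1|\le\tau,\\
|\tilde w(\varphi_j)|\le1+\tau,\qquad |\tilde f(\varphi_j)-y_j\tilde w(\varphi_j)|\le\eta+2\tau .
\end{gathered}
\tag{6}
$$

This is a linear program in $2N$ variables. We take any solution and predict $\hat p(\beta_0)=\tilde f(\varphi_0)$.

**Theorem 1.** *For every model obeying (2), the program (6) is feasible. At every temperature in the range, the predictions (5) for $\kappa=1$ and (6) for $\kappa=2$ satisfy*

$$
|\hat p-p|\le\varepsilon=\kappa\Lambda\eta+16\,b(N+b)\,(\cos\theta)^{-\kappa C}e^{-\alpha N}.
\tag{7}
$$

*Proof.* For $\kappa=1$, apply (4) to $f$. Since $f(\varphi_0)=p(\beta_0)$ and $w\le1$, the error is at most $\Lambda\eta+2\tau$.

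For $\kappa=2$, the truncated Fourier series of $w$ and $f$ satisfy (6). Take any solution and form $\Delta=f\tilde w-\tilde fw$. At the nodes $\Delta=w(p\tilde w-\tilde f)$, so

$$
|\Delta(\varphi_j)|\le\eta+2\tau+\eta(1+\tau)\le2\eta+3\tau .
$$

At the target, $|p-\tilde f|\le|\Delta(\varphi_0)|+\tau$. Convolving the coefficient bounds gives

$$
|\Delta_m|\le2M^2(|m|+\coth\alpha)\,e^{-\alpha|m|}.
$$

Because $\coth\alpha\le b$, the right side of (4) for $\Delta$ is at most $8b(N+2b)M^2e^{-\alpha N}$. The total error is at most this plus $2\Lambda\eta+(3\Lambda+1)\tau$. Finally, $(3\Lambda+1)\tau\le8NbM^2e^{-\alpha N}$. ∎

Now choose $\theta=\pi/2-1/N$. The rate $\alpha$ is smooth in $\theta$ up to $\pi/2$. For fixed $C$ and $\ell$ we therefore obtain

$$
\varepsilon\le\kappa\Lambda\eta+N^{O(1)}e^{-\alpha_*N},\qquad \alpha_*=\frac{\pi^2}{2\mu(T_{\min}/T_{\max})}.
\tag{8}
$$

To estimate the temperature, suppose that $d$ features $p_i$ depend smoothly on $\vartheta=(T,\gamma)$ in a compact box. Here $\gamma$ collects any unknown experimental parameters. Let $\hat p_i$ approximate $p_i$ to within $\varepsilon$ on the box. Each feature is measured in $\nu$ independent runs, giving a frequency $D_i$. We use the minimum chi-square estimator $\hat\vartheta$, which minimizes

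$$
\sum_iW_i\,[D_i-\hat p_i(\vartheta)]^2,\qquad W_i=\frac1{D_i(1-D_i)+1/\nu},
$$

over a grid of mesh $1/\nu$. This grid requires no further training data.

**Theorem 2.** *(a) With probability at least $1-\delta$, the true $\vartheta$ belongs to the set*

$$
\Big\{\vartheta':\ \max_i|D_i-\hat p_i(\vartheta')|\le\varepsilon+\sqrt{\ln(2d/\delta)/2\nu}\Big\}.
$$

*(b) Let the true $\vartheta$ be interior, with $0<p_i(\vartheta)<1$. Suppose that no other point has the same features, and that the Fisher matrix $\mathcal F=\sum_i\nabla p_i\nabla p_i^{\mathsf T}/[p_i(1-p_i)]$ is invertible at $\vartheta$. If $\sqrt\nu\,\varepsilon\to0$, then*

$$
\nu\,\mathbb E(\hat T-T)^2\to(\mathcal F^{-1})_{TT}.
$$

*Proof.* Part (a) is Hoeffding's inequality with a union bound.

For (b), let $J$ be the Jacobian of $p$ at $\vartheta$, and put $z=\sqrt\nu\,(D-p(\vartheta))$ and $h=\sqrt\nu\,(\hat\vartheta-\vartheta)$. The weights are bounded above and below, except on an event of exponentially small probability. That event is negligible because the box is bounded.

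Compactness and the hypotheses give $|p(\vartheta')-p(\vartheta)|\ge c\,|\vartheta'-\vartheta|$ on the box, for some $c>0$. Comparing $\hat\vartheta$ with the grid point nearest $\vartheta$ then yields $|h|\le\mathrm{const}\,(|z|+1)$. Since $z$ has bounded fourth moments, $|h|^2$ is uniformly integrable.

Let $h_*=(J^{\mathsf T}WJ)^{-1}J^{\mathsf T}Wz$, and compare $\hat\vartheta$ with the grid point nearest $\vartheta+h_*/\sqrt\nu$. A Taylor expansion gives

$$
\|z-Jh\|_W\le\|z-Jh_*\|_W+o_P(1).
$$

The difference of the squares of these two norms is $\|J(h-h_*)\|_W^2$. Hence $h-h_*\to0$ in probability. By the central limit theorem, $h_*$ tends to a centered Gaussian with covariance $\mathcal F^{-1}$. ∎

The limit in (b) is the Cramér–Rao bound for an observer who has the same data and knows the model exactly. When there is no parameter $\gamma$, Eq. (8) shows that it is reached with

$$
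N=\frac{\ln\nu}{2\alpha_*}+O(\ln\ln\nu),
$$

provided $\Lambda\eta\sqrt\nu\to0$. This is the sufficiency half of (1). If the training data are measured, Hoeffding's inequality gives the required $\eta$ with $\nu\,\mathrm{polylog}\,\nu$ shots in total and failure probability $\nu^{-2}$.

***Impurity thermometry in a Bose–Einstein condensate—*** The first example of Ref. [1] uses the steady-state position variance of an impurity. It has the fluctuation–dissipation form

$$
X(\beta)=\int_0^\infty\coth(\beta\omega/2)\,\sigma(d\omega),\qquad\sigma\ge0 .
$$

The observable is unbounded and the bath is large, but a simple weight replaces the Lemma.

We have $|\coth z|\le\coth\mathrm{Re}\,z$ for $\mathrm{Re}\,z>0$. On the real axis $X$ decreases and $\beta X$ increases. Therefore

$$
|X(\beta)|\le X(\beta_0)\max\{1,\beta_0/\mathrm{Re}\,\beta\}.
$$

Take $w=2\beta/(\beta+\beta_0)$. Since $|\beta+\beta_0|\ge\max\{|\beta|,\beta_0\}$, we get $|wX|\le2X(\beta_0)/\cos\theta$ in the sector. With exact training data, Eq. (5) then has relative error at most $8be^{-\alpha N}/\cos\theta$, for every spectral density.

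For the range $0.1$–$2$ nK of Ref. [1], take $\theta=3/2$. Equation (3) gives $\alpha\ge1.09$, so the relative error is below $172\,e^{-1.09N}$. Twenty training temperatures determine the whole curve to better than one part in $10^7$.

The function $X$ is strictly monotone. For a single feature the weight $W$ drops out, and the proof of Theorem 2(b) needs only a finite fourth moment of the measured quantity. The estimator thus attains the error-propagation limit, Eq. (1) of Ref. [1], with $N=O(\ln\nu)$.

***Rabi model—*** The second example is a qubit coupled to a thermal mode,

$$
H=\omega a^\dagger a+\Omega\sigma_+\sigma_-+\gamma(a+a^\dagger)(\sigma_++\sigma_-),\qquad\omega,\Omega>0 .
$$

The qubit starts excited, and the features are its populations $p_t$. The mode has a known spectrum and obeys (2) with $C=1$. On the range $T/\omega\in[0.1,2]$ of Ref. [1], with exact training data, Eq. (5) has error at most $2\tau\le86\,e^{-1.09N}$. This holds for every coupling, detuning and time.

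Suppose now that $\gamma$ is known only to lie in a compact interval of positive values. At each $\beta_j$ we train at $N'$ Chebyshev points in $\gamma$.

The $m$th Dyson term of the propagator, acting on a state with $n$ quanta, has norm at most $(2|\gamma|t)^m\sqrt{(n+m)!/n!}\,/m!$. The thermal average of $(n+m)!/n!$ is $m!\,(\bar n+1)^m$, where $\bar n$ is the mean occupation. Cauchy–Schwarz gives $\sum_mx^m/\sqrt{m!}\le\sqrt2\,e^{x^2}$. Hence $p_t$ is entire in $\gamma$, with

$$
|p_t|\le2\exp[8t^2(\bar n+1)|\gamma|^2].
$$

On the Bernstein ellipse of parameter $\sqrt{N'}$ this is $e^{O(N')}$. By (4), the interpolation error in $\gamma$ is at most $\exp[-\frac12N'\ln N'+O(N')]$. We clip the interpolated values to $[0,1]$ and use this error as $\eta$ in Theorem 1. The condition $\sqrt\nu\,\varepsilon\to0$ is then met with

$$
NN'=O(\ln^2\nu/\ln\ln\nu)
$$

training points.

Reference [1] observed numerically that two features resolve $T$ despite the unknown $\gamma$. For short times this can be proved. At order $\gamma^2$,

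$$
1-p_t=4\gamma^2\Big[(\bar n+1)\frac{\sin^2[(\Omega-\omega)t/2]}{(\Omega-\omega)^2}+\bar n\,\frac{\sin^2[(\Omega+\omega)t/2]}{(\Omega+\omega)^2}\Big].
$$

Odd orders in $\gamma$ vanish by parity. The leading term of order $\gamma^4$ is $-\gamma^4t^4\langle(a+a^\dagger)^4\rangle/3$. With $A=\gamma^2(2\bar n+1)$, it follows that

$$
1-p_t=At^2-\Big[A^2+\frac{A(\omega^2+\Omega^2)-2\omega\Omega\gamma^2}{12}\Big]t^4+O(t^5).
$$

The Dyson bound makes $p_t$ jointly analytic in $t$, $\beta$ and $\gamma$. The remainder estimate therefore also holds for derivatives in $T$ and $\gamma$.

The two coefficients determine $A$ and $\gamma^2$, and hence $(T,\gamma)$, through a smooth inverse. As $t\to0$, suitable linear combinations of $1-p_t$ and $1-p_{2t}$ converge to these coefficients in $C^1$. A small $C^1$ perturbation of an embedding of a compact box is still an embedding. So for all sufficiently small $t$, the pair $(p_t,p_{2t})$ satisfies the hypotheses of Theorem 2(b) at every interior point.

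***Thermometric data structures—*** We now show that thermal data have no further regularity to exploit. Let $\varepsilon_N$ be the smallest uniform error in $p$ that can be guaranteed for all models obeying (2). The minimum is over all prediction rules and all sets of $N$ temperatures fixed in advance, with exact training data. The temperatures may lie outside the range. Define

$$
\Phi_c(k)=k\arctan\frac kc-\frac c2\ln\Big(1+\frac{k^2}{c^2}\Big)=\frac12\int_c^\infty\ln\Big(1+\frac{k^2}{x^2}\Big)dx .
$$

**Theorem 3.** *Let $k=\pi(N+3)/\ell$ and $k'=\pi N/\ell'$, where $\ell'=\ell+\min\{1,2N/(\kappa C\ell)\}\ln4$.*

*(i) For all $N$, $C$ and $\ell$,*

$$
\frac{e^{-\Phi_{\kappa C}(k)}}{144\sqrt{N+4}\,(1+k)^7}\ \le\ \varepsilon_N\ \le\ 96N^2e^{-\Phi_{\kappa C}(k')}.
$$

*(ii) For fixed $C$ and $\ell$, $\varepsilon_N=N^{O(1)}e^{-\alpha_*N}$. Moreover, there is $\chi>0$ with the following property. For large $N$ and any $\nu$, every trained single-feature estimator of $T$ has mean-squared error at least $\mathrm{const}\cdot N^{-4}e^{-2\alpha_*N}$, at some temperature, for some model with $|\partial_Tp|\ge\chi$ throughout the range.*

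*(iii) If the spectrum is unknown, every rule linear in the $y_j$ has worst-case error at least $(N+2)^{-1/2}\,100^{-\lceil k/\sqrt C\rceil}$.*

Part (ii) is the necessity half of (1). With a smaller leading constant, the worst-case error is not even $O(1/\nu)$. Our estimator is uniformly $O(1/\nu)$ on the same class of models, because $|p(\hat T)-p(T)|\le2|D-p(T)|+2\varepsilon+O(1/\nu)$.

For $k\ll c$ we have $\Phi_c(k)\simeq k^2/2c$. At fixed $\ell$ and for $\ln C\ll\ln(1/\varepsilon)\ll C$, part (i) then gives the sharp law

$$
N\simeq\frac\ell\pi\sqrt{2\kappa C\ln(1/\varepsilon)} .
$$

The scale $\ell\sqrt C$ is familiar from temperature ladders in parallel tempering [12]. Here it is a necessary and sufficient cost, with its constant and its dependence on accuracy determined.

Part (iii) covers polynomial fits, splines and kernel regression with parameters fixed in advance. As $\varepsilon\to0$ they need $N\gtrsim\ell\sqrt C\ln(1/\varepsilon)$, whereas the rate $\alpha_*$ of the program (6) does not depend on $C$.

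*Proof of the upper bounds.* For (ii), use (8). For (i), take $\theta=\arctan(k'/\kappa C)$. Then $\theta\le\min\{\pi/2,\pi N/(\kappa C\ell)\}$, so (3) gives $\alpha N\ge k'\theta$. Consequently $(\cos\theta)^{-\kappa C}e^{-\alpha N}\le e^{-\Phi_{\kappa C}(k')}$. If $\Phi_{\kappa C}(k')<1$, the claim is trivial. Otherwise $\alpha\ge1/N$, so $b\le N+1$, and (7) gives the claim.

*Proof of the lower bounds.* If two models agree at all training temperatures, any rule errs by at least half their difference on one of them. We build such pairs from the ideal gas $g(dE)=E^{c-1}dE$, $E>0$, whose heat capacity is $c$.

As in the theory of Laplace inversion [13], we use the identity

$$
\langle E^{-i\xi}\rangle_\beta=\lambda_c(\xi)\,e^{i\xi u},\qquad\lambda_c(\xi)=\Gamma(c-i\xi)/\Gamma(c).
$$

Euler's product gives $|\lambda_c(\xi)|^{-2}=\prod_{j\ge0}[1+\xi^2/(c+j)^2]$. So $|\lambda_c|$ decreases with $|\xi|$, and comparing the sum of logarithms with an integral yields

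$$
|\lambda_c(\xi)|\ge(1+\xi^2/c^2)^{-1/2}\,e^{-\Phi_c(|\xi|)} .
\tag{9}
$$

For a real function $v(u)=\sum_jv_je^{i\xi_ju}$, put $\|v\|=\sum_j|v_j|$ and

$$
v^\sharp(E)=\sum_jv_jE^{-i\xi_j}/\lambda_c(\xi_j).
$$

Then $v^\sharp$ is real and $\langle v^\sharp\rangle_\beta=v(u)$. If all $|\xi_j|\le m$, then $|v^\sharp|\le\|v\|/|\lambda_c(m)|$.

Whenever $2n\ge N$, counting dimensions gives a real $\ell$-periodic trigonometric polynomial $v$ of degree at most $n$ that vanishes at all training points and has $\|v\|=1$. By Parseval's identity, $|v|\ge(2n+1)^{-1/2}$ somewhere in the range.

*Part (i), known spectrum.* Take $c=C$, this $v$ with $n=\lceil N/2\rceil$, and $O_\pm=\frac12\pm\frac12|\lambda_C(k)|\,v^\sharp$. These lie in $[0,1]$, and their responses agree at the training points. By (9),

$$
\varepsilon_N\ge\frac{e^{-\Phi_C(k)}}{2(1+k)\sqrt{N+2}} .
$$

*Part (i), unknown spectrum.* Now we also perturb the density of states. Let $h=\cos(mu+\phi)$ and $0<\zeta\le|\lambda_c(m)|/8$. The density $E^{c-1}(1+\zeta h^\sharp)$ is positive, and its partition function is that of the ideal gas times $1+\zeta h$. Since $\beta^2\partial_\beta^2=\partial_u^2-\partial_u$, its heat capacity is at most

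$$
c+\frac{\zeta(m^2+m)}{1-\zeta}\le c+2\zeta(1+m)^2 .
\tag{10}
$$

Take $c=C-\frac12$, $n=\lceil N/4\rceil$, $m=2\pi n/\ell$, $\phi=0$ and $\zeta=|\lambda_c(m)|/[8(1+m)^2]$. Then (2) holds. Choose $v$ as above, but of degree at most $2n$. For $n<j\le2n$ we have

$$
e^{ijx}=2\cos(nx)\,e^{i(j-n)x}-e^{i(j-2n)x}.
$$

Hence $v=qh+r$, with $q$ and $r$ real and of degree at most $n$, $\|q\|\le2$ and $\|r\|\le1$.

The first model is the ideal gas with $O_1=\frac12+\zeta q^\sharp$. The second has the perturbed density and

$$
O_2=\frac12+\frac{\zeta q^\sharp-\zeta^2r^\sharp}{1+\zeta h^\sharp}.
$$

Both functions lie in $[0,1]$, because $|\zeta q^\sharp|\le\frac14$, $|\zeta^2r^\sharp|\le\frac1{64}$ and $|\zeta h^\sharp|\le\frac18$. The two responses differ by

$$
\zeta q-\frac{\zeta q-\zeta^2r}{1+\zeta h}=\frac{\zeta^2v}{1+\zeta h}.
$$

This vanishes at the training points, so $\varepsilon_N\ge\frac49\zeta^2(N+4)^{-1/2}$.

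The integral form of $\Phi$ gives $\Phi_c(m)\le\Phi_C(m)+\frac14\ln(1+4m^2)$. With (9), we find $|\lambda_c(m)|^2\ge(1+2m)^{-3}e^{-2\Phi_C(m)}$. The bound follows from $2\Phi_C(m)=\Phi_{2C}(2m)$ and $2m\le k$.

*Part (ii).* Take $c=C$ and $\beta_-=1/T_{\max}$. Define

$$
B=\prod_j\frac{\beta-\beta_j}{\beta+\beta_j}=\prod_j\tanh\frac{u-u_j}2,\qquad G=B\,e^{-(u-\ln\beta_-)^2}.
$$

We use the Zolotarev–Gonchar bound [6]: for a rational function of degree at most $N$, the maximum modulus on the range of $\beta$, divided by the minimum modulus on its mirror image, is at least $e^{-2\alpha_*N}$. Since $B(-\beta)=1/B(\beta)$, it gives $\max|G|\ge e^{-\ell^2}e^{-\alpha_*N}$ on the range.

For $|\mathrm{Im}\,u|\le\pi/2+1/N$ we have $|B|\le\tan^N(\pi/4+1/2N)\le4$. The Fourier transform of $G$ is therefore bounded by an absolute constant times $e^{-(\pi/2+1/N)|\xi|}$. By (9), $1/|\lambda_C(\xi)|\le(1+|\xi|)e^{\pi|\xi|/2}$. Defining $G^\sharp$ by the Fourier integral, we get $|G^\sharp|\le A_0N^2$ with $A_0$ absolute.

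The functions

$$
O_\pm=\tfrac14+\tfrac12e^{-\beta_-E}\pm\frac{G^\sharp}{4A_0N^2}
$$

lie in $[0,1]$. Their responses are

$$
p_\pm=\tfrac14+\tfrac12\Big(\frac{\beta}{\beta+\beta_-}\Big)^C\pm\frac{G}{4A_0N^2}.
$$

These agree at the training points, which proves the lower bound on $\varepsilon_N$.

Cauchy's estimate bounds $G'$ uniformly. For large $N$, both responses are thus decreasing in $T$, with slopes bounded above and below in modulus by positive constants. Start at the temperature $T$ where their gap is largest, and move toward the farther end of the range. Along one curve we meet the value that the other takes at $T$. This happens inside the range, since the gap is $O(N^{-2})$, and at a temperature $T'$ with $|T-T'|\ge\mathrm{const}\cdot N^{-2}e^{-\alpha_*N}$. The two situations give identical training data and identically distributed measurements. The mean-squared error is therefore at least $(T-T')^2/4$ in one of them.

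*Part (iii).* Take $c=C/2$, $\zeta=1/50$ and any $m\le\sqrt C$. By (9), $|\lambda_c(m)|\ge1/(e\sqrt5)>8\zeta$, and (10) implies (2). The perturbed gas with $O=\frac12+\zeta h^\sharp/(1+\zeta h^\sharp)$ has the response

$$
\frac32-\frac1{1+\zeta\cos(mu+\phi)}.
$$

For $j\ge1$, its $j$th Fourier coefficient in $\phi$ is $e^{ijmu}$ times a number of modulus at least $(\zeta/2)^j=100^{-j}$.

Suppose a linear rule has error at most $\varepsilon$ on all models. Integrating its error against $e^{-ij\phi}$ shows that it predicts $e^{ijmu}$ to within $100^j\varepsilon$. It also predicts the constant response $1$ to within $\varepsilon$. With $j=\lceil k/\sqrt C\rceil$, this covers every frequency up to $k$. The rule therefore predicts the polynomial $v$ with $n=\lceil N/2\rceil$ to within $100^j\varepsilon$. But its prediction for $v$ is zero, while $|v|\ge(N+2)^{-1/2}$ somewhere in the range. ∎

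***Significance—*** The smoothness invoked in Ref. [1] follows from the Gibbs form, and the heat capacity quantifies it. Using it reduces the number of training temperatures from a power of $\nu$ to the optimal logarithm. It also gives confidence sets that can be computed without knowing the true temperature.

The results have some limits. A bound on the heat capacity must be supplied. The lower bounds concern the worst case, use continuous densities of states, and assume that the training temperatures are fixed in advance. Particular systems can be easier, as the Bose gas shows. Between the two asymptotic regimes, the exponents in Theorem 3(i) differ through $\ell\le\ell'\le\ell+\ln4$. Finally, the precision attained is that of the chosen measurement, so reaching the quantum Cramér–Rao bound still requires an optimal readout.
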